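\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Witt}{\mathrm{Witt}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
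\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Hochschild cohomology of the Virasoro algebra\\
and vector fields on affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The subject of this paper is the deformation theory of enveloping algebras of
algebraic vector fields. We prove a vanishing theorem, in all degrees and on
every smooth affine variety, for the cohomology of vector fields with
coefficients in tensor products of tensor fields. From it we obtain the
Hochschild cohomology of the enveloping algebras of the Witt and Virasoro
algebras, and of their relatives in higher genus and higher dimension.

The Witt algebra $\Witt=\bfC[t^{\pm1}]\partial_t$ and its central extension
$\Vir=\Witt\oplus\bfC\cdot C$ are formally rigid as Lie algebras
\cite{Fia,Sch}. This leaves open a wider class of deformations, in which the
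commutator of two generators is corrected by \emph{polynomials} in the
generators. These are the deformations of the enveloping algebra, and for a Lie
algebra $\fg$ they are governed by
\[
\HH^*(U\fg)\;=\;\rH^*\Big(\fg;\ \bigoplus_{m\ge0}\Sym^m\fg\Big).
\]
When $U\fg$ has no deformations, $\fg$ is called strongly rigid \cite{BMP}.
Semisimple Lie algebras are strongly rigid by Whitehead's lemma. For vector
fields there is no Casimir element to appeal to. Moreover, $\fg^{\otimes m}$
consists of tensors on the $m$th power of the variety, where $\fg$ does not act
transitively.

The earlier results that we know of concern small $m$. For $m=0$, Hennion and
Kapranov \cite{HK} computed the cohomology of vector fields on any smooth affine
variety. For $m=1$, the groups $\rH^q(\Witt;\Witt)$ were shown to vanish for
$q\le3$ in \cite{Fia,Sch,ES}. For $m=2$, Ng and Taft \cite{NT} treated first
cohomology in their classification of Lie bialgebra structures, and Song and Su
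\cite{SS} extended this to higher rank. Our first result covers all $m\geq 1$
and all degrees. The \emph{weight} of a tensor bundle is normalized so that the
tangent bundle has weight $-1$ and $\Omega^p$ has weight $p$.

\begin{theorem}\label{vanishing}
Let $X$ be a smooth affine variety of dimension $n\ge1$ and let
$\fg=\Vect(X)$. Let $E_1,\ldots,E_m$ be tensor bundles whose weights
$w_1,\ldots,w_m$ satisfy
\begin{equation}\label{cond}
\sum_{i\in J}w_i<n(|J|-1)\qquad
\text{for every $J\subset\{1,\ldots,m\}$ containing $1$.}
\end{equation}
Then $\rH^*\big(\fg;\Gamma(E_1)\otimes\cdots\otimes\Gamma(E_m)\big)=0$. In
particular,
\[
\rH^q(\fg;\fg^{\otimes m})=0\qquad\text{for all $q\ge0$ and $m\ge1$.}
\]
\end{theorem}

A $2$-cocycle $\omega$ on $\fg$ defines a twisted enveloping algebra
$U_\omega\fg$, with relations $\xi\eta-\eta\xi=[\xi,\eta]+\omega(\xi,\eta)$.
Our main result is the following.

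\begin{theorem}\label{main}
Let $X$ be a smooth affine curve or a product of such curves, for instance an
affine space or a torus. For every $2$-cocycle $\omega$ on $\fg=\Vect(X)$ there
is an isomorphism of graded algebras
\[
\rH^*(\fg)\;\cong\;\HH^*(U_\omega\fg).
\]
For the Virasoro algebra and any $c\in\bfC$ we have
\[
\HH^*\big(U(\Vir)/(C-c)\big)\cong\bfC[\alpha]\otimes\Lambda[\beta],\qquad
\HH^*\big(U(\Vir)\big)\cong\bfC[C]\otimes\Lambda[\beta],
\]
where $\alpha$ has degree $2$ and $\beta$ has degree $3$.
\end{theorem}

Thus the Virasoro algebra is strongly rigid, and the central charge is the only
parameter along which $U(\Witt)$ deforms. The hypothesis that $X$ is a product
of curves serves only to commute cohomology with the infinite sum over $m$. For
other $X$ we do not prove Theorem \ref{main}. We obtain instead that every
finite step of the Poincar\'e--Birkhoff--Witt filtration of $U_\omega\fg$ has
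the cohomology of the trivial module.

The proof of Theorem \ref{vanishing} has two parts. The first is a
factorization property. If the coefficients are supported at finitely many
points, then acyclicity on the formal disc at a single one of these points
implies acyclicity on $X$. We prove this with an algebraic version of the
diagonal filtration of Gelfand and Fuks \cite{GF,Fuks}. See \cite{Tsu} for that
filtration with coefficients on manifolds, and \cite{HK} for its counterpart on
varieties in the language of factorization algebras.

In the second part we localize the Chevalley--Eilenberg complex, in the manner
of \cite{BB}, to a complex of $\cD$-modules on $X^m$. By the first part and
induction on $m$, its homology lives on the small diagonal. Delta functions
along the diagonal have negative weight, and an Euler vector field with a moving
center then shows that the homology is zero.

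In the last section we draw the consequences for deformations. We classify the
formal deformations of $U_\omega\fg$, show that every Lie bialgebra structure on
$\Vect(X)$ is triangular, and show for products of curves that every quantum
group deforming $U\fg$ is a Drinfeld twist.

\subsection{Notation and conventions}

\begin{itemize}
\item The results are stated over $\bfC$. In Sections \ref{secsupp} and
\ref{secloc} we work over an arbitrary algebraically closed field $\kk$ of
characteristic zero. The variety $X$ is smooth, affine and connected, of
dimension $n\ge1$, and $\fg=\Vect(X)$.

\item Tensor products are algebraic, and $(-)^*$ is the full linear dual. The
Chevalley--Eilenberg complexes are written $C_*$ and $C^*$. No continuity or
homogeneity is required of a cochain unless we say so.

\item We write $W_n=\Vect(\bfA^n)$, with coordinates $z_1,\ldots,z_n$ and Euler
field $\Eu=\sum z_a\partial_a$. The subalgebra $L_d\subset W_n$ consists of the
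fields vanishing to order at least $d+1$ at the origin.

\item A \emph{tensor bundle} is the bundle associated to a finite dimensional
algebraic representation of $\mathrm{GL}_n$ on which the center acts by a
character. We use one letter for the corresponding bundles on all varieties of
dimension $n$. Vector fields act on sections by Lie derivative. The
\emph{weight} is the scalar by which $\Eu$ acts on constant sections over
$\bfA^n$.

\item For a point $x$ with maximal ideal $\fm_x$ we put
\[
J^r_x(E)=\Gamma(E)/\fm_x^r\Gamma(E),\qquad \delta_x(E)=\bigcup_r J^r_x(E)^* .
\]
The space $\delta_x(E)$ is a $\fg$-submodule of $\Gamma(E)^*$.
\end{itemize}

\section{Cochains and their supports}\label{secsupp}

The goal of this section is Proposition \ref{local}, which passes from the
formal disc to $X$. Partitions of unity are not available, and the Artin--Rees
lemma takes their place.

\subsection{Supports of linear functionals}

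Let $Y$ be an affine variety and $F$ a finitely generated $\cO(Y)$-module. Let
$Z\subset Y$ be closed, with ideal $I_Z$. A functional on $F$ is
\emph{supported on $Z$} if it kills $I_Z^rF$ for some $r$. Such functionals form
a subspace $\Gamma_Z\subset F^*$.

\begin{lemma}\label{lattice}
We have $\Gamma_{Z\cap Z'}=\Gamma_Z\cap\Gamma_{Z'}$ and
$\Gamma_{Z\cup Z'}=\Gamma_Z+\Gamma_{Z'}$.
\end{lemma}

\begin{proof}
The first identity follows from
$(I_Z+I_{Z'})^{2r}\subset I_Z^r+I_{Z'}^r\subset(I_Z+I_{Z'})^r$. In the second,
one inclusion is clear. For the other, suppose $\phi$ kills $I_Z^rI_{Z'}^rF$.
The Artin--Rees lemma gives an $s$ with
\[
I_Z^sF\cap I_{Z'}^rF\;\subset\;I_Z^rI_{Z'}^rF .
\]
A functional vanishing on the intersection of two subspaces is the sum of a
functional vanishing on the first and one vanishing on the second.
\end{proof}

\subsection{The diagonal filtration}

Fix a nonempty finite set $S\subset X$ with ideal $I$, and let $\fk=I\fg$ be the
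Lie algebra of vector fields vanishing on $S$. By a \emph{jet module} we mean a
finite dimensional $\fk$-module $V$ killed by some $I^r\fk$. Let
$C_c^*(\fk;V)\subset C^*(\fk;V)$ be the subcomplex of continuous cochains, that
is, those which factor through some $\fk/I^r\fk$. Its cohomology is denoted
$\rH^*_c$.

\begin{prop}\label{filtration}
For every jet module $V$, the complex $C^*(\fk;V)$ has a filtration by
subcomplexes $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ such that all
$q$-cochains lie in $F_q$ and
\[
F_k/F_{k-1}\;\cong\;C^*_c(\fk;V)\otimes Q_k .
\]
The complexes $Q_k$ do not depend on $V$, and both the filtration and the
isomorphisms are natural in $V$.
\end{prop}

\begin{proof}
\textbf{The filtration.} A $q$-cochain is a skew element of
$(\fk^{\otimes q})^*\otimes V$, and $\fk^{\otimes q}$ is a finitely generated
$\cO(X^q)$-module. Let $Z_k\subset X^q$ be the closed set of tuples whose
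entries take at most $k$ distinct values outside $S$, with $Z_{-1}=\emptyset$.
Let $F_k$ consist of the cochains supported on $Z_k$. Then $Z_q=X^q$ and
$F_0=C_c^*(\fk;V)$.

We check that $F_k$ is a subcomplex. Suppose a cochain is supported on $Z$. The
terms of its differential in which an argument acts on $V$ are supported on
$S\times Z$, up to a permutation of the factors. The other terms are, again up
to permutation, transposes of the map
$b:\fk^{\otimes(q+1)}\to\fk^{\otimes q}$ which brackets the first two factors.
Let $\Delta:X^q\to X^{q+1}$ repeat the first entry. For $f\in\cO(X^{q+1})$ we
have
\[
b(f\cdot\xi\otimes\eta\otimes v)=
\Delta^*f\cdot[\xi,\eta]\otimes v
+\Delta^*(\xi_{(2)}f)\cdot\eta\otimes v
-\Delta^*(\eta_{(1)}f)\cdot\xi\otimes v,
\]
where the subscript indicates the variable being differentiated. Hence $b$ maps
$I_{\Delta(Z)}^{r+1}\fk^{\otimes(q+1)}$ into $I_Z^r\fk^{\otimes q}$, and its
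transpose maps $\Gamma_Z$ into $\Gamma_{\Delta(Z)}$. Neither kind of term
introduces a new point outside $S$.

\textbf{The complexes $Q_k$.} Inside
\[
C^*(\fk^{\oplus k})=\bigoplus_{q_1,\ldots,q_k}
\big(\Lambda^{q_1}\fk\otimes\cdots\otimes\Lambda^{q_k}\fk\big)^*
\]
let $D_k$ be spanned by the functionals which have all $q_j\ge1$ and are
supported on the product of small diagonals
$X^k\subset X^{q_1}\times\cdots\times X^{q_k}$. Let $D_k'\subset D_k$ be spanned
by those supported on the \emph{degenerate locus} of $X^k$, where two points
coincide or one lies in $S$. Both are subcomplexes, by the computation just
made. The symmetric group $\Sigma_k$ permutes the summands of $\fk^{\oplus k}$,
and we set $Q_k=(D_k/D_k')_{\Sigma_k}$. In particular $Q_0=\kk$.

Restriction along the diagonal $\fk\to\fk^{\oplus k}$, followed by the cup
product, is a $\Sigma_k$-invariant chain map $C_c^*(\fk;V)\otimes D_k\to F_k$.
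It sends $C_c^*(\fk;V)\otimes D_k'$ into $F_{k-1}$. We obtain a chain map,
natural in $V$,
\[
\mu:C_c^*(\fk;V)\otimes Q_k\to F_k/F_{k-1}.
\]

\textbf{The map $\mu$ is bijective.} In degrees $q<k$ both sides vanish, so let
$q\ge k$. Let $\pi$ run over the decompositions of $\{1,\ldots,q\}$ into a
possibly empty subset $B_0$ and $k$ unordered nonempty blocks. Let $Z_\pi$ be
the set of tuples which are constant on each block and whose entries indexed by
$B_0$ lie in $S$. Then $Z_k=\bigcup_\pi Z_\pi$, and two different sets $Z_\pi$
meet inside $Z_{k-1}$. Lemma \ref{lattice} therefore gives, for functionals on
$\fk^{\otimes q}$,
\begin{equation}\label{decomp}
\Gamma_{Z_k}/\Gamma_{Z_{k-1}}\;=\;
\bigoplus_\pi\Gamma_{Z_\pi}/\Gamma_{Z_\pi\cap Z_{k-1}} .
\end{equation}
Here $Z_\pi=S^{B_0}\times X^k$, and $Z_\pi\cap Z_{k-1}$ is the product of
$S^{B_0}$ with the degenerate locus. The spaces $\fk/I^r\fk$ are finite
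dimensional. So the $\pi$th summand is the tensor product of two spaces: the
continuous functionals on $\fk^{\otimes B_0}$, and the functionals in the other
variables supported on $X^k$ modulo those supported on the degenerate locus.

Now tensor (\ref{decomp}) with $V$ and take the skew part for $\Sigma_q$.
Ordering the blocks gives a free $\Sigma_k$-cover of the set of all $\pi$. The
$\Sigma_q$-orbits in this cover are indexed by the sizes $(q_0,\ldots,q_k)$,
with stabilizers $\prod_j\Sigma_{q_j}$. Hence skew-symmetrization identifies the
degree $q$ part of $\big(C_c^*(\fk;V)\otimes D_k/D_k'\big)_{\Sigma_k}$ with that
of $F_k/F_{k-1}$. Up to a nonzero scalar on each summand, this identification is
$\mu$.
\end{proof}

\subsection{Coefficients supported at points}

\begin{prop}\label{local}
Let $E_1,\ldots,E_m$ be tensor bundles, let $y\in X^m$, and put
$J=\{i:y_i=y_1\}$. Then
\[
\rH_*\Big(W_n;\ \bigotimes_{i\in J}\delta_0(E_i)\Big)=0
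\quad\Longrightarrow\quad
\rH_*\Big(\fg;\ \bigotimes_{i=1}^m\delta_{y_i}(E_i)\Big)=0 .
\]
\end{prop}

\begin{proof}
Let $S=\{y_1,\ldots,y_m\}$ and let $\fk$ be as above. For each $x\in S$ pick an
index $i_x$ with $y_{i_x}=x$, and define inverse systems of jet modules
\[
V_{x,r}=J^1_x(E_{i_x})\otimes\bigotimes_{y_i=x,\ i\ne i_x}J^r_x(E_i),\qquad
V_r=\bigotimes_{x\in S}V_{x,r}.
\]
Since $X$ is affine, $\fg/\fk=\bigoplus_{x\in S}T_xX$. The natural map
\[
U\fg\otimes_{U\fk}\bigotimes_xJ^1_x(E_{i_x})^*\to\bigotimes_x\delta_x(E_{i_x})
\]
is therefore an isomorphism. Indeed, for the filtrations by order, both sides
have associated graded $\Sym(\fg/\fk)\otimes\bigotimes_xJ_x^1(E_{i_x})^*$. The
tensor product of an induced module with any module is again induced, so
Shapiro's lemma gives
\begin{equation}\label{shapiro}
\rH_*\Big(\fg;\ \bigotimes_i\delta_{y_i}(E_i)\Big)
=\varinjlim_r\rH_*(\fk;V_r^*).
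\end{equation}
The $r$th term of this system has linear dual $\rH^*(\fk;V_r)$.

Formal coordinates at $x$ make $V_{x,r}$ into a module over $L_0$. The complexes
$C^*(L_0;V_{x,r})$ and $C_c^*(L_0;V_{x,r})$ have the same subcomplex of
$\Eu$-invariants. This subcomplex is finite dimensional, and by Cartan's
homotopy formula it computes the cohomology of both. Apply (\ref{shapiro}) to
the origin of $\bfA^n$ and the bundles $E_i$ with $i\in J$. The hypothesis then
says that for every $r$ there is an $r'>r$ for which
\[
\rH_c^*(L_0;V_{y_1,r'})\to\rH_c^*(L_0;V_{y_1,r})
\]
is zero. Since $C_c^*(\fk;V_r)=\bigotimes_xC_c^*(L_0;V_{x,r})$, the map
$\rH_c^*(\fk;V_{r'})\to\rH_c^*(\fk;V_r)$ is zero as well.

By Proposition \ref{filtration}, the map $V_{r'}\to V_r$ induces zero on the
cohomology of every $F_k/F_{k-1}$. In other words, it takes a cocycle in $F_k$
to one which is cohomologous to a cocycle in $F_{k-1}$. A composite of $q+1$
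such maps is therefore zero on $\rH^q(\fk;-)$. Dually, every element of the
direct system (\ref{shapiro}) is eventually killed.
\end{proof}

\section{Localization: a complex of $\cD$-modules}\label{secloc}

We now let the points $y_1,\ldots,y_m$ move. Put $Y=X^m$ and
$E=E_1\boxtimes\cdots\boxtimes E_m$, so that
$\Gamma(E)=\bigotimes_i\Gamma(E_i)$. Let $\cD$ be the ring of differential
operators on $Y$, and let $P$ be the space of differential operators from $E$ to
$\cO_Y$. It is a finitely generated projective left $\cD$-module. Since $\fg$
acts on $\Gamma(E)$ by differential operators, $P$ is also a right $\fg$-module.
Define
\[
K=C_*(\fg;P)=P\otimes\Lambda^*\fg .
\]
This is a complex of projective left $\cD$-modules in nonnegative homological
degrees. For a left $\cD$-module $\cM$ we have
\begin{equation}\label{hom}
\Hom_\cD(K,\cM)=C^*\big(\fg;\ \Gamma(E)\otimes_{\cO(Y)}\cM\big).
\end{equation}
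Taking $\cM=\cO(Y)$, we see that Theorem \ref{vanishing} is a consequence of the
following statement.

\begin{theorem}\label{contractible}
If the weights satisfy \emph{(\ref{cond})}, then $K$ is contractible.
\end{theorem}

Because $K$ is a bounded below complex of projectives, it is enough to prove
that it is acyclic.

\subsection{Fibers}

The terms of $K$ are flat over $\cO(Y)$. Evaluating a differential operator at a
closed point $y$ gives a functional of finite order at $y$. Thus the fiber of
$K$ at $y$ is
\begin{equation}\label{fiber}
\kk_y\otimes_{\cO(Y)}K=C_*\Big(\fg;\ \bigotimes_i\delta_{y_i}(E_i)\Big).
\end{equation}
A non-closed point becomes closed after extending scalars to an algebraic
closure of its residue field. The formation of $K$ commutes with this extension,
so (\ref{fiber}) describes all geometric fibers. We recall why fibers detect
acyclicity.

\begin{lemma}\label{fibers}
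Let $K$ be a complex of flat modules over a Noetherian commutative ring $R$. If
the fiber of $K$ at every prime is acyclic, then $K$ is acyclic.
\end{lemma}

\begin{proof}
Otherwise, choose an ideal $\mathfrak p$ maximal among those for which
$K/\mathfrak pK$ is not acyclic. If $\mathfrak p$ were not prime, then
$R/\mathfrak p$ would have a finite filtration with quotients $R/\mathfrak p'$,
$\mathfrak p'\supsetneq\mathfrak p$, and flatness would give a contradiction. So
$\mathfrak p$ is prime. By maximality, every $f\notin\mathfrak p$ acts
invertibly on the homology of $K/\mathfrak pK$. This homology therefore agrees
with that of the fiber at $\mathfrak p$, which is zero.
\end{proof}

\subsection{The small diagonal}

\begin{prop}\label{diagonal}
Let $X=\bfA^n$ and suppose that $w=\sum_iw_i$ is less than $N=n(m-1)$. If $\cM$
is a $\cD$-module supported on the small diagonal of $Y$, then
$\Hom_\cD(K,\cM)$ is acyclic.
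\end{prop}

\begin{proof}
Write $y_{j,a}$ for the coordinates on $Y$, and put $x_a=y_{1,a}$. The ideal
$\mathcal I$ of the small diagonal is generated by the $N$ functions
$u_{j,a}=y_{j,a}-x_a$ with $j\ge2$. Set
\[
\theta=\sum_{j\ge2}\sum_au_{j,a}\,\partial_{y_{j,a}}\in\cD .
\]
The module $\cM$ is the union of the subspaces
$\cM_r=\{v:\mathcal I^rv=0\}$. If $v\in\cM_r$ and $f$ is a monomial of degree
$r-1$ in the $u_{j,a}$, then
\[
f(\theta+N)v=\sum f\,\partial_{y_{j,a}}u_{j,a}v
=-\sum(\partial_{y_{j,a}}f)\,u_{j,a}v=-(r-1)fv .
\]
So $\theta$ preserves $\cM_r$ and acts on $\cM_r/\cM_{r-1}$ by the scalar
$-(N+r-1)$. Since $w<N$, we conclude that
\begin{equation}\label{invertible}
\theta+w-\lambda\ \text{ is invertible on $\cM$ for every integer
$\lambda\ge0$.}
\end{equation}

Trivialize $E$ by constant sections. Then $M=\Gamma(E)\otimes_{\cO(Y)}\cM$ is a
finite sum of copies of $\cM$. On it, $\partial_a\in W_n$ acts by
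$\sum_j\partial_{y_{j,a}}$, and $\Eu$ acts by
$w+\sum_{j,a}y_{j,a}\partial_{y_{j,a}}$. The algebra $A=\kk[x_1,\ldots,x_n]$
also acts on $M$, and for $\xi=\sum\xi_a(z)\partial_a$ we have
$[\xi,x_a]=\xi_a(x)$ as operators on $M$.

Consider the contraction of cochains with the Euler field centered at $x$,
\[
h=\iota_{\Eu}-\sum_ax_a\,\iota_{\partial_a}:\ C^q(W_n;M)\to C^{q-1}(W_n;M).
\]
Write $\mathcal L_\xi$ for the action of $\xi$ on cochains, and $dx_a$ for the
cochain $\xi\mapsto\xi_a(x)$. Cartan's formula gives
\[
dh+hd=\mathcal L_{\Eu}-\sum_ax_a\mathcal L_{\partial_a}
-\sum_adx_a\wedge\iota_{\partial_a}.
\]
Extend each cochain $A$-multilinearly to $A\otimes W_n$. The last formula
becomes
\[
\big((dh+hd)\phi\big)(\xi_1,\ldots,\xi_q)=(\theta+w)\,\phi(\xi_1,\ldots,\xi_q)
-\sum_l\phi(\xi_1,\ldots,\Theta\xi_l,\ldots,\xi_q),
\]
where $\Theta$ is the $A$-linear endomorphism of $A\otimes W_n$ given by
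\[
\Theta\xi=\Big[\sum_a(z_a-x_a)\partial_a,\ \xi\Big]+\sum_a\xi_a(x)\,\partial_a .
\]
Both sides are $A$-multilinear, because $\theta$ commutes with $A$.

The fields $(z-x)^\gamma\partial_a$, with $\gamma$ a multi-index, form a basis
of $A\otimes W_n$ over $A$. They are eigenvectors of $\Theta$, with eigenvalue
$|\gamma|-1$ if $\gamma\ne0$ and eigenvalue $0$ if $\gamma=0$. A cochain is an
arbitrary assignment of elements of $M$ to the wedge products of basis vectors.
On each such value $dh+hd$ acts by $\theta+w-\lambda$ for some integer
$\lambda\ge0$. By (\ref{invertible}), the null-homotopic chain map $dh+hd$ is
invertible. Hence $C^*(W_n;M)$ is acyclic, and we conclude by (\ref{hom}).
\end{proof}

\subsection{Proof of Theorem \ref{contractible}}

We argue by induction on $m$, over all fields $\kk$ at once, and begin with
$X=\bfA^n$.

Let $y$ be a geometric point off the small diagonal; for $m=1$ there is no such
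point. Then $J=\{i:y_i=y_1\}$ has fewer than $m$ elements, and the bundles $E_i$
with $i\in J$ again satisfy (\ref{cond}). By induction their complex is
contractible, so its fiber at the origin is acyclic. By (\ref{fiber}), this is
the hypothesis of Proposition \ref{local}. Hence the fiber of $K$ at $y$ is
acyclic. Applying Lemma \ref{fibers} on affine open subsets of the complement,
we find that the homology of $K$ is supported on the small diagonal.

Suppose this homology is nonzero, and let $\cM=\rH_q(K)$ be the nonzero homology
module of lowest degree. As $K$ is a bounded below complex of projectives,
\[
\rH^q\big(\Hom_\cD(K,\cM)\big)=\Hom_\cD(\cM,\cM)\ne0 .
\]
This contradicts Proposition \ref{diagonal}, which applies by the case
$J=\{1,\ldots,m\}$ of (\ref{cond}). So the theorem holds for $\bfA^n$.

For general $X$, we now know the hypothesis of Proposition \ref{local} for every
$J$ containing $1$. Thus all geometric fibers of $K$ are acyclic, and Lemma
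\ref{fibers} finishes the proof. \qed

\begin{remark}
The inequality in (\ref{cond}) must be strict. On $\bfA^1$ take $E_1=T$ and
$E_2=(\Omega^1)^{\otimes2}$, so that $w_1+w_2=1$. The Lie derivative of
$(x-y)^{-1}\partial_x\otimes dy^2$ along $f\partial_z$ is
\[
\left(\frac{2f'(y)-f'(x)}{x-y}-\frac{f(x)-f(y)}{(x-y)^2}\right)
\partial_x\otimes dy^2 ,
\]
which has no pole. This defines a nonzero $\Eu$-invariant $1$-cocycle with
values in $\Gamma(E_1)\otimes\Gamma(E_2)$. It is not a coboundary, since all
eigenvalues of $\Eu$ on that module are positive.
\end{remark}

\section{Hochschild cohomology}\label{sechh}

We return to the field $\bfC$ and prove Theorem \ref{main}. The enveloping
algebra involves all symmetric powers at once, so we first need a finiteness
property of $\fg$.

\subsection{Finiteness}

A module is \emph{of type $\mathrm{FP}_\infty$} if it has a resolution by
finitely generated projective modules. The property passes to direct summands,
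to induced modules, and to external tensor products. If it holds for two terms
of a short exact sequence, it holds for the third. It also holds for any module
with a resolution by modules of type $\mathrm{FP}_\infty$. We use the
one-variable case of a theorem of Feigin, Kanel-Belov and Khoroshkin.

\begin{theorem}[\cite{FKK}]\label{fkk}
For every $d\geq 1$, a finite tensor product of modules of polynomial tensor
fields on $\bfA^1$ is a Noetherian module over $L_d\subset W_1$.
\end{theorem}

\begin{prop}\label{finite}
If $X$ is a product of smooth affine curves, then the trivial $\fg$-module is of
type $\mathrm{FP}_\infty$. Consequently $\rH^*(\fg;-)$ commutes with filtered
colimits.
\end{prop}

\begin{proof}
\textbf{Curves.} Let $X$ be a curve with coordinate ring $A$. We show that every
module $M=A^{\otimes a}\otimes\fg^{\otimes b}$ is of type $\mathrm{FP}_\infty$.
Let $u_1,\ldots,u_s$ be the inverses of local parameters at the points at
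infinity. Filter $A$ by pole order. Put $F_0\fg=0$, and for $j\ge1$ let $F_j\fg$
consist of the fields of the form $O(u_p^{j+1})\partial_{u_p}$ at every point at
infinity. Then $\fn=\gr\fg$ is a positively graded Lie algebra with finite
dimensional components, and $\gr U\fg=U\fn$.

By Riemann--Roch, for large $d$ we have
\[
\fn_{\ge d}=L_d^{\oplus s},\qquad(\gr A)_{\ge d}=\bigoplus_pu_p^d\,\bfC[u_p].
\]
So $\gr M$ has a finite filtration by $\fn_{\ge d}$-submodules whose quotients
are external tensor products of $L_d$-modules of the form
$M'=(u^d\bfC[u])^{\otimes a'}\otimes L_d^{\otimes b'}$. The space
$\rH_q(L_d;M')$ is a subquotient of
$\bfC[u]^{\otimes a'}\otimes W_1^{\otimes(b'+q)}$ on which $L_d$ acts trivially.
It is finite dimensional by Theorem \ref{fkk}. The K\"unneth formula and the
Hochschild--Serre spectral sequence for $\fn_{\ge d}\subset\fn$ now show that
each $\rH_q(\fn;\gr M)$ is finite dimensional.

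These homology groups are the spaces of generators in the minimal graded free
resolution of $\gr M$. That resolution lifts to a free resolution of $M$ with
the same ranks \cite[7.6.17]{MR}.

\textbf{Products.} Let $X=\prod X_i$, and write $A_i=\cO(X_i)$ and
$\fg_i=\Vect(X_i)$. Consider the subalgebra $\fa=\bigoplus\fg_i\subset\fg$. As
$\fa$-modules, both $\fa$ and $\fg$ are finite sums of external tensor products
of the modules $\bfC$, $A_i$ and $\fg_i$. By the first step, every tensor
product of copies of $\fa$ and $\fg$ is of type $\mathrm{FP}_\infty$ over $\fa$.
The same then holds for $(\fg/\fa)^{\otimes j}$ and for its summand
$\Lambda^j(\fg/\fa)$. The relative Chevalley--Eilenberg complex
$U\fg\otimes_{U\fa}\Lambda^*(\fg/\fa)$ is thus a resolution of $\bfC$ by
$\fg$-modules of type $\mathrm{FP}_\infty$.
\end{proof}

\subsection{Twisted enveloping algebras}

By Sridharan \cite{Sri}, the algebra $U_\omega\fg$ has associated graded
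$\Sym\,\fg$, and restricting Hochschild cochains to $\fg$ and skew-symmetrizing
gives an isomorphism
\[
\HH^*(U_\omega\fg)\cong\rH^*(\fg;U_\omega\fg),
\]
where $\fg$ acts by commutators. This map respects cup products.

The module $U_\omega\fg/\bfC$ has an exhaustive increasing filtration with
quotients $\Sym^m\fg$ for $m\ge1$. These are direct summands of
$\fg^{\otimes m}$, so by Theorem \ref{vanishing} each step of the filtration has
zero cohomology. This holds for every $X$. When $X$ is a product of curves,
Proposition \ref{finite} lets us pass to the union. Hence the unit
$\bfC\to U_\omega\fg$ induces an isomorphism
$\rH^*(\fg)\to\rH^*(\fg;U_\omega\fg)$, which is the first assertion of Theorem
\ref{main}.

\subsection{The Virasoro algebra}

The cohomology with trivial coefficients is known. Let $Y_n$ be the restriction
of the universal principal $\mathrm U(n)$-bundle to the $2n$-skeleton of
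$\mathrm{BU}(n)$. This space is $2n$-connected, and $Y_1=S^3$.

\begin{theorem}[\cite{HK}]\label{hk}
For a smooth affine variety $X$ over $\bfC$, the algebra $\rH^*(\Vect(X))$ is
the cohomology of the space of continuous sections of the $Y_n$-bundle over
$X(\bfC)$ associated to the tangent bundle.
\end{theorem}

The space $X(\bfC)$ has the homotopy type of a complex of dimension at most $n$,
so $\rH^q(\fg)=0$ for $1\le q\le n$. For a curve the section space is
$\mathrm{Map}(X(\bfC),S^3)$. Its cohomology is freely generated by
$\rH_1(X(\bfC);\bfC)$, placed in degree two, together with one class of degree
three. In particular
\[
\rH^*(\Witt)=\bfC[\alpha]\otimes\Lambda[\beta],
\]
where $\alpha$ is the class of the Virasoro extension. Since $U(\Vir)/(C-c)$ is
a twisted enveloping algebra of $\Witt$, its Hochschild cohomology is as stated
in Theorem \ref{main}.

It remains to treat $U(\Vir)$ itself. The adjoint action on $U(\Vir)/\bfC[C]$
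factors through $\Witt$. By symmetrization, this module is a direct sum of
finite extensions of the modules $\Sym^m\Witt$ with $m\ge1$. So it has no
cohomology over $\Witt$, and by the Hochschild--Serre spectral sequence it has
none over $\Vir$. Therefore
\[
\HH^*(U(\Vir))=\rH^*(\Vir;\bfC[C]).
\]
We compute the right side from $\rH^*(\Witt;\bfC[C])=\rH^*(\Witt)\otimes\bfC[C]$
by the Gysin sequence of the central extension. Multiplication by $\alpha$ is
injective, with cokernel $\Lambda[\beta]\otimes\bfC[C]$. This proves Theorem
\ref{main}.

\section{Application: deformations and quantum groups}

All deformations in this section are formal, that is, topologically free over
$\bfC[[\hbar]]$. Equivalences are required to be the identity modulo $\hbar$.

\subsection{Deformations of the algebra}

Choose a space $\mathcal H$ of $2$-cocycles which maps isomorphically onto
$\rH^2(\fg)$. For a curve its dimension is the first Betti number of $X$, and
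for $n\ge2$ it is zero.

\begin{cor}\label{deform}
Let $X$ be a product of smooth affine curves. Every derivation of $U_\omega\fg$
is inner. Every deformation of $U_\omega\fg$ is equivalent to
$U_{\omega+\eta}\fg$ for a unique $\eta\in\hbar\mathcal H[[\hbar]]$. Every
deformation of $U(\Vir)$ is trivial.
\end{cor}

\begin{proof}
The first and last assertions follow from $\HH^1(U_\omega\fg)=0$ and
$\HH^2(U(\Vir))=0$.

For the second, identify all the algebras $U_{\omega+\eta}\fg$ with
$(\Sym\,\fg)[[\hbar]]$ by symmetrization. Suppose a given product agrees with
that of $U_{\omega+\eta}\fg$ modulo $\hbar^k$. The difference at order $k$ is a
Hochschild $2$-cocycle. By Theorem \ref{main} its class comes from a unique
$\eta_k\in\mathcal H$. After replacing $\eta$ by $\eta+\hbar^k\eta_k$, the
difference is a coboundary, and we remove it by an equivalence which is the
identity modulo $\hbar^k$. Induction on $k$ gives existence.

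For uniqueness, suppose $\eta$ and $\eta'$ agree modulo $\hbar^k$ and give
equivalent deformations. Modulo $\hbar^k$ the equivalence is an automorphism,
and it is inner because $\HH^1=0$. Inner automorphisms lift, so we may assume it
is the identity modulo $\hbar^k$. Its term of order $k$ then exhibits
$\eta_k-\eta_k'$ as a coboundary, so $\eta_k=\eta_k'$.
\end{proof}

\begin{remark}
The relations of the $q$-Virasoro algebra of \cite{SKAO} involve infinite sums
of quadratic terms, so that algebra is not a deformation in this sense.
Corollary \ref{deform} shows that nothing new can be obtained with finite sums
at each order in $\hbar$.
\end{remark}

\subsection{Deformations of the coproduct}

The next statement extends the results of \cite{NT,SS} on Witt algebras to all
smooth affine varieties.

\begin{cor}
Let $X$ be any smooth affine variety. Every Lie bialgebra structure on
$\fg=\Vect(X)$ has the form $\xi\mapsto\xi\cdot r$ for a unique
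$r\in\Lambda^2\fg$, and this $r$ satisfies $[r,r]=0$.
\end{cor}

\begin{proof}
A cobracket is a $1$-cocycle with values in $\Lambda^2\fg$. By Theorem
\ref{vanishing} it is the coboundary of a unique $r$. The co-Jacobi identity
says that $[r,r]\in\Lambda^3\fg$ is invariant, and
$\rH^0(\fg;\Lambda^3\fg)=0$.
\end{proof}

Finally, Drinfeld's argument for semisimple Lie algebras \cite{Dri} now applies
to vector fields. Here it leaves no associator.

\begin{cor}
Let $X$ be a product of smooth affine curves. Every deformation of the bialgebra
$(U\fg,\Delta,\epsilon)$ is equivalent to $U\fg[[\hbar]]$ with the undeformed
product and the coproduct $F\Delta(-)F^{-1}$, for a Drinfeld twist $F$. In
particular it is triangular.
\end{cor}

\begin{proof}
By Corollary \ref{deform}, the underlying algebra is some $U_\eta\fg$. Applying
the counit to the defining relations shows that $\eta$ is a coboundary, so
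$\eta=0$. Since $\fg$ is perfect, the counit is $\epsilon$.

Under the diagonal adjoint action, $(U\fg)^{\otimes k}$ is the direct sum of
$\bfC$ and of summands of the modules $\fg^{\otimes m}$ with $m\ge1$. By Theorem
\ref{vanishing} and Proposition \ref{finite}, its invariants are the scalars and
its first cohomology is $\rH^1(\fg)=0$.

If two algebra maps $U\fg\to(U\fg)^{\otimes2}[[\hbar]]$ deform $\Delta$ and
agree modulo $\hbar^k$, their difference at order $k$ is a $1$-cocycle on $\fg$.
It can therefore be removed by a conjugation. So the deformed coproduct is
$F\Delta(-)F^{-1}$ for some $F\equiv1$ modulo $\hbar$, which we normalize by
$(\epsilon\otimes\epsilon)F=1$. Coassociativity says that
\[
\big((1\otimes F)\,(\id\otimes\Delta)F\big)^{-1}\,
(F\otimes1)\,(\Delta\otimes\id)F
\]
is invariant. It is thus a scalar, and applying $\epsilon^{\otimes3}$ shows that
it equals $1$. In the same way the counit axiom gives
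$(\epsilon\otimes\id)F=(\id\otimes\epsilon)F=1$. Hence $F$ is a twist, and
$F_{21}F^{-1}$ is a triangular structure.
\end{proof}

\end{document}
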